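\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{notat}{Notation and conventions}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\ga}{\boldsymbol{\gamma}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
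\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Singular intersections of quadrics]{An elementary count of rational
points on\\ singular intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotic formula of Browning and Munshi, for intersections of two
quadrics in at least nine variables with a conjugate pair of singular points
over $\QQ(i)$, is given a short proof and a sharper error term, using the
classical circle method and the spacing of fractions in a number field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Two integral quadratic forms $q_1,q_2$ in $m$ variables are expected to have
about $B^{m-4}$ common integer zeros of size at most $B$. Square-root
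cancellation in the associated exponential sum would confirm this once
$m\geq 9$. In that range the Hasse principle for smooth models of the variety
$X\subset\PP^{m-1}$ defined by $q_1=q_2=0$ is a theorem of
Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CT}, whenever $X$ is a
geometrically integral complete intersection and not a cone. Asymptotic
formulae have been harder to obtain.

We consider the family studied by Browning and Munshi \cite{BM}. Put $m=n+2$
and $\z=(\x,u,v)$, with $\x=(x_1,\dots,x_n)$, and take
$$
q_1(\z)=Q_1(\x)-u^2-v^2,\qquad q_2(\z)=Q_2(\x),
$$
where $Q_i(\x)=\x^T\M_i\x$ are quadratic forms with integer coefficients and
symmetric matrices $\M_i$. Throughout, $Q_2$ is non-singular, and so is the
variety $V\subset\PP^{n-1}$ given by $Q_1=Q_2=0$. The latter means that
$\M_1\x$ and $\M_2\x$ are linearly independent at each complex point of $V$.
Fix a smooth, compactly supported weight $W:\RR^n\to\RR_{\geq0}$ and write
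$r(M)=\#\{(u,v)\in\ZZ^2:u^2+v^2=M\}$. The counting function is
$$
S(B)=\sum_{\substack{\x\in\ZZ^n\\ 2\nmid Q_1(\x),\ Q_2(\x)=0}}
r(Q_1(\x))\,W\Big(\frac{\x}{B}\Big).
$$
The method of Birch \cite{birch} applies when $n\geq12$, and that of Cook
\cite{cook} when $n\geq 7$ and both forms are diagonal. Browning and Munshi
\cite[Theorem~1]{BM} reached $n\geq7$ in general. We shall prove their theorem
in the following form.

\begin{theorem}\label{th1}
Suppose that $n\geq7$ and that $V$ and $Q_2$ are non-singular. Put
$\delta=(n-6)/4$. Then for every $\ve>0$ we have
$$
S(B)=cB^{n-2}+O(B^{n-2-\delta+\ve}),
$$
where $c=\sigma_\infty\prod_p\sigma_p$ is the absolutely convergent product of
the local densities defined in \S\ref{s:conclusion}. Moreover, $c>0$ if and
only if the system $q_1=q_2=0$ has
\begin{enumerate}
\item[(i)] a real solution with $W(\x)>0$ and $Q_1(\x)>0$;
\item[(ii)] a non-zero solution over $\QQ_p$ for each odd prime $p$; and
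\item[(iii)] a solution over $\ZZ_2$ with $Q_1(\x)$ odd.
\end{enumerate}
\end{theorem}

For $n=7$ this gives $\delta=1/4$, in place of the value $1/368$ found in
\cite{BM}. The assumptions made there that $Q_1\gg1$ and $\nabla Q_1\gg1$ on
$\supp(W)$ are not needed. The local hypothesis in \cite{BM} is phrased as the
non-emptiness of $X(\RR)$ and of each $X(\QQ_p)$. At $\infty$ and $2$ it has to
be read as (i) and (iii), which account for the weight and the parity condition.
Indeed, $S(B)$ vanishes identically if $W$ is supported away from $Q_2=0$, or if
$Q_1$ is replaced by $4Q_1$, and neither change affects the isomorphism class
of $X$.

The proof in \cite{BM} is a double Kloosterman refinement based on the
$\delta$-method. It draws on Deligne's estimates, on bounds for rational points
on the dual variety of $V$ and, when $n=7$, on subconvexity for Dirichlet
$L$-functions. Developments of that approach were used by Arala \cite{arala}
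for singular points over other imaginary quadratic fields when $m\geq10$, and
for smooth $X$ by Munshi \cite{munshi} when $m\geq11$ and by Li, Rydin Myerson
and Vishe \cite{LRV} when $m\geq10$. Recently Kim and Yeon \cite{KY} have
handled smooth complete intersections of $R$ quadrics in at least $4R+1$
variables. They bound the exponential sum by a height on the space of
symplectic lattices, and estimate its moments through Margulis inequalities and
polynomial sublevel estimates. Their theorem requires smoothness, so it does not
cover our $X$.

Our proof has the same outline as that of Kim and Yeon: a bound for the
exponential sum by heights, a moment estimate, and a pointwise estimate on the
minor arcs. It is short because the pencil of $Q_1$ and $Q_2$ can be
diagonalised over $\overline\QQ$. Each eigenvalue $\lambda$ then has a height
of its own, measuring how well $\lambda\alpha_1+\alpha_2$ is approximated by
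fractions of $\QQ(\lambda)$, as in Siegel's form of the circle method
\cite{siegel}. We show that the product of the heights attached to two different
eigenvalues has mean square $O(B^\ve)$. This plays the part of Hua's lemma in
Cook's treatment of diagonal forms.

The mean square estimate comes from a gap principle, Lemma~\ref{lem:gap}. The
use of gaps between large values of quadratic exponential sums is due to Bentkus
and G\"otze \cite{BG}. It was extended to systems by M\"uller \cite{muller} and
Rydin Myerson \cite{RM}, whose results for pairs require rank at least $17$
throughout the real pencil. Here we apply it to one number field at a time, and
measure the gaps in a norm adapted to the conjugates of the denominator. The
only arithmetic input to this step is that a non-zero algebraic integer has norm
at least $1$ in absolute value. No complete exponential sum has to be estimated,
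since the convergence of the singular series can be read off from the minor arc
bound, a device also found in \cite{RM} and \cite{KY}.

\begin{notat}
We write $\q=(q_1,q_2)$, $e(x)=\exp(2\pi ix)$ and $\TT=\RR^2/\ZZ^2$. The
maximum norm is denoted by $|\cdot|$, and
$\widehat g(\y)=\int g(\z)e(-\y\cdot\z)\dd\z$. A starred sum over $\ba$ modulo
$d$ is restricted to $\gcd(a_1,a_2,d)=1$. We assume, as we may, that $B\geq4$
and that $W$ is not identically zero. Implied constants may depend on
$Q_1,Q_2,W$ and on the small positive number $\ve$, whose value can change
between occurrences.
\end{notat}

\section{Auxiliary estimates}

\subsection{Geometry of $V$}\label{s:geometry}

The following standard fact (see Reid \cite{reid}) is what allows us to
diagonalise.

\begin{lemma}\label{lem:eigen}
The matrix $\M_2^{-1}\M_1$ has $n$ distinct eigenvalues
$\lambda_1,\dots,\lambda_n\in\CC$.
\end{lemma}

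\begin{proof}
Suppose that $\lambda$ is a repeated eigenvalue and put $\M=\M_1-\lambda\M_2$.
We claim that $\ker\M$ contains a vector $\x\neq\mathbf0$ with $Q_2(\x)=0$. This
is clear if $\dim\ker\M\geq2$. Otherwise the Jordan normal form supplies
$\x\neq\mathbf0$ and $\y$ with $\M\x=\mathbf0$ and $\M\y=\M_2\x$, and then
$Q_2(\x)=\x^T\M\y=0$. Now $\M_1\x=\lambda\M_2\x$ and
$Q_1(\x)=\lambda Q_2(\x)=0$, so that $\x$ gives a singular point of $V$. This is
a contradiction.
\end{proof}

Fix a positive integer $D$ such that every $D\lambda_i$ is an algebraic integer.
For $\al=(\alpha_1,\alpha_2)$ set
$$
K_0=\QQ,\quad L_0(\al)=\alpha_1,\qquad
K_i=\QQ(\lambda_i),\quad L_i(\al)=D(\lambda_i\alpha_1+\alpha_2)
\quad(1\leq i\leq n).
$$
The coefficients of $L_i$ lie in the ring of integers $\fo_i$ of $K_i$, and no
two of $L_0,\dots,L_n$ are proportional.

Let $J\subset\{1,\dots,n\}$ index one eigenvalue from each Galois orbit. For
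$j\in J$ choose a non-zero $\bb_j\in\fo_j^n$ with
$\M_1\bb_j=\lambda_j\M_2\bb_j$. For each embedding $\tau:K_j\to\CC$, acting on
coefficients, we then have
\begin{equation}\label{eq:eigen}
D(\bb_j^\tau)^T(\alpha_1\M_1+\alpha_2\M_2)=L_j^\tau(\al)\,(\bb_j^\tau)^T\M_2.
\end{equation}
The $n$ vectors $\bb_j^\tau$ belong to distinct eigenvalues and so form a basis
of $\CC^n$. Hence a vector $\y\in\QQ^n$ is determined by the numbers
$\bb_j^T\y$ with $j\in J$.

\subsection{Approximation in a number field}\label{s:field}

Let $(K,\fo,L)$ be one of the triples $(K_i,\fo_i,L_i)$, let $k=[K:\QQ]$, and
let $\tau$ run over the $k$ embeddings $K\to\CC$. For $\al\in\RR^2$ and
$s,t\in K$ put
$$
\|(s,t)\|_{\al}=\max_\tau\,
\max\big\{B^{-1}|s^\tau|,\ B|s^\tau L^\tau(\al)-t^\tau|\big\}.
$$
This extends to a norm on the $2k$-dimensional real space $K^2\otimes_\QQ\RR$,
in which $\fo^2$ is a lattice. Define the height
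$$
H(\al)=\max\Big\{1,\ \max_{(0,0)\neq(s,t)\in\fo^2}\|(s,t)\|_{\al}^{-1}\Big\},
$$
a measurable function on $\TT$. Every non-zero $s\in\fo$ satisfies
\begin{equation}\label{eq:norm}
\prod_\tau|s^\tau|\geq1.
\end{equation}
Thus a non-zero pair $(s,t)\in\fo^2$ has norm at least $B^{-1}$ if $s\neq0$, and
at least $B$ if $s=0$. In particular $1\leq H\leq B$.

Suppose that $T\geq2$, $\|(s,t)\|_{\al}\leq T^{-1}$ and
$\|(s',t')\|_{\al'}\leq T^{-1}$. The identity
$$
s't-st'-ss'L(\al-\al')=s\big(s'L(\al')-t'\big)-s'\big(sL(\al)-t\big)
$$
and its conjugates show that, for every $\tau$,
\begin{equation}\label{eq:det}
\big|(s't-st')^\tau-(ss')^\tau L^\tau(\al-\al')\big|
\leq\frac{|s^\tau|+|s'^\tau|}{BT}\leq\frac12.
\end{equation}
Both lemmas of this subsection rest on this inequality.

\begin{lemma}\label{lem:count}
For $Y\geq1$, the number of $(s,t)\in\fo^2$ with $\|(s,t)\|_{\al}\leq Y$ is
$O(Y^{2k}H(\al)^k)$.
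\end{lemma}

\begin{proof}
By comparing volumes, a ball of radius $\rho$ in a normed space of dimension
$\nu$ contains at most $(1+2\rho/\eta)^\nu$ points whose mutual distances are at
least $\eta$.

Any two lattice points of norm at most $\frac12$ satisfy $s't=st'$, by
\eqref{eq:norm} and the case $\al'=\al$, $T=2$ of \eqref{eq:det}. All such
points therefore lie on one $K$-line through the origin, and so in a real
subspace of dimension $k$. Their mutual distances are at least $H(\al)^{-1}$, so
there are at most $(1+H(\al))^k$ of them.

Among the lattice points of norm at most $Y$, choose a maximal subset with
mutual distances exceeding $\frac12$. It has at most $(1+4Y)^{2k}$ members, and
each point to be counted differs from one of them by a lattice point of norm at
most $\frac12$.
\end{proof}

The next result is the main step in the proof of the theorem.

\begin{lemma}\label{lem:gap}
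Let $U\subset\RR^2$ be a subspace of dimension $\nu\geq1$ containing no non-zero
common zero of the forms $L^\tau$. Let $f:\TT\to\RR_{\geq0}$ be bounded,
measurable and invariant under translation by $U$. Then
$$
\int_\TT H^{2\nu}f\dd\al\ll(\log B)^{k+1}\int_\TT f\dd\al.
$$
\end{lemma}

\begin{proof}
Let $2\leq T\leq B$. Given integer powers $R_\tau$ of $2$, let $E\subset\TT$ be
the set of $\al$ for which some $(s,t)\in\fo^2$ satisfies
$$
\|(s,t)\|_{\al}\leq T^{-1},\qquad
R_\tau\leq|s^\tau|<2R_\tau\quad\text{for all }\tau.
$$
A non-zero pair of norm at most $T^{-1}$ has $s\neq0$ and $|s^\tau|\leq B$ for
all $\tau$, whence $|s^\tau|\geq B^{1-k}$ by \eqref{eq:norm}. So the set where
$H\geq T$ is covered by $O((\log B)^k)$ sets $E$. On summing over dyadic values
of $T$, it suffices to prove that
\begin{equation}\label{eq:level}
\int_Ef\dd\al\leq\Big(\frac{16}{T^2}\Big)^{\nu}\int_\TT f\dd\al.
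\end{equation}

By hypothesis, $|\be|_R=\max_\tau R_\tau|L^\tau(\be)|$ is a norm on $U$. We
claim that if $\al,\al'\in\RR^2$ represent points of $E$ and $\al-\al'\in U$,
then
\begin{equation}\label{eq:gap}
|\al-\al'|_R<\frac{T}{4B}\quad\Longrightarrow\quad
|\al-\al'|_R\leq\frac{2}{BT}.
\end{equation}
Let $(s,t)$ and $(s',t')$ be the corresponding pairs. Since $|s^\tau|<2R_\tau$
and $|s'^\tau|\leq B/T$, the first inequality in \eqref{eq:gap} gives
$|(ss')^\tau L^\tau(\al-\al')|<\frac12$. By \eqref{eq:det}, every conjugate of
$s't-st'$ then has modulus less than $1$, and so $s't-st'=0$. Returning to
\eqref{eq:det} and dividing by $|(ss')^\tau|$, we obtain
$|L^\tau(\al-\al')|\leq2/(R_\tau BT)$ for all $\tau$. This proves the claim.

Let $\mathcal B=\{\be\in U:|\be|_R<T/(8B)\}$. For each $\al$, the set
$\{\be\in\mathcal B:\al+\be\in E\}$ lies in a $|\cdot|_R$-ball of radius
$2/(BT)$, by \eqref{eq:gap}. Its volume in $U$ is therefore at most
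$(16/T^2)^\nu\vol(\mathcal B)$. The invariance of $f$ and Fubini's theorem now
give
$$
\vol(\mathcal B)\int_Ef\dd\al
=\int_\TT f(\al)\vol\{\be\in\mathcal B:\al+\be\in E\}\dd\al
\leq\Big(\frac{16}{T^2}\Big)^{\nu}\vol(\mathcal B)\int_\TT f\dd\al,
$$
which is \eqref{eq:level}.
\end{proof}

\subsection{The function $Z(\al)$}

Write $H_i$ for the height attached to $(K_i,\fo_i,L_i)$, and note that
conjugate eigenvalues have the same height. Set
$$
Z(\al)=\max_{0\leq i<j\leq n}H_i(\al)H_j(\al).
$$

\begin{lemma}\label{lem:mean}
We have $\int_\TT Z^2\dd\al\ll B^\ve$.
\end{lemma}

\begin{proof}
It is enough to bound $\int_\TT H_i^2H_j^2$ for $i\neq j$. If $K_i\neq\QQ$ then
$L_i$ has two linearly independent conjugates, and Lemma~\ref{lem:gap} with
$U=\RR^2$ and $f=1$ gives $\int_\TT H_i^4\ll B^\ve$. Cauchy's inequality
therefore settles the case in which neither field is $\QQ$.

Suppose instead that $K_j=\QQ$. Then $H_j$ is invariant under translation by the
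line $U=\ker L_j$, on which $L_i$ does not vanish identically. Taking $f=H_j^2$
in Lemma~\ref{lem:gap} gives $\int_\TT H_i^2H_j^2\ll B^\ve\int_\TT H_j^2$. The
same lemma, applied to $L_j$ with any other line and $f=1$, shows that
$\int_\TT H_j^2\ll B^\ve$.
\end{proof}

\section{Preliminary transformation of $S(B)$}

Choose a smooth, compactly supported $W_0:\RR^2\to\RR_{\geq0}$ which equals $1$
on the disc $u^2+v^2\leq1+\max_{\supp(W)}|Q_1|$, and put $w(\z)=W(\x)W_0(u,v)$.
Then $w(\z)=W(\x)$ whenever $|q_1(\z)|\leq1$. At an integer zero of $q_1$, the
numbers $Q_1(\x)$ and $u+v$ have the same parity. Hence
\begin{equation}\label{eq:circle}
S(B)=\int_\TT F(\al)\dd\al,\qquad
F(\al)=\sum_{\substack{\z\in\ZZ^m\\2\nmid u+v}}
w\Big(\frac{\z}{B}\Big)e\big(\al\cdot\q(\z)\big).
\end{equation}

For $1\leq P\leq B/2$, define the major arcs $\fM(P)\subset\TT$ to be the union
of the squares
$$
\Big|\al-\frac{\ba}{d}\Big|\leq\frac{P}{dB^2},
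$$
over $1\leq d\leq P$ and $\ba$ modulo $d$ with $\gcd(a_1,a_2,d)=1$. These
squares are disjoint. Indeed, distinct centres with denominators $d,d'$ are at
least $1/(dd')$ apart, while the sum of the radii is at most
$2P^2/(dd'B^2)\leq1/(2dd')$.

\begin{lemma}\label{lem:sup}
If $\al\notin\fM(P)$ then $Z(\al)\ll B^2/P$.
\end{lemma}

\begin{proof}
Suppose that $Z=H_iH_j$ at $\al$, with $i\neq j$. If either factor is less than
$2$ then $Z\leq2B\leq B^2/P$. Otherwise there is a pair $(s,t)\in\fo_i^2$ of
norm $H_i^{-1}$, with $s\neq0$. For $\omega$ in a fixed integral basis of $K_i$,
consider the linear form
$$
\Lambda_\omega=\sum_\tau(\omega s)^\tau L_i^\tau.
$$
Its coefficients are traces, so they are rational integers, and they are
$O(B/H_i)$. Moreover $\Lambda_\omega(\al)$ lies within $O(1/(BH_i))$ of the
integer $\Tr(\omega t)$. The matrix $(\omega^\tau)$ is invertible, so $L_i$ is a
complex linear combination of the forms $\Lambda_\omega$.

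Construct the corresponding forms for $j$. Since $L_i$ and $L_j$ are not
proportional, some form from the first collection is linearly independent of
some form from the second. Let $d\geq1$ be the absolute value of their
determinant. By Cramer's rule there is a vector $\ba\in\ZZ^2$ such that
$$
d\ll B^2/Z,\qquad|d\al-\ba|\ll1/Z.
$$
Both bounds persist when common factors of $d$ and $\ba$ are removed. If $Z$
exceeded a sufficiently large multiple of $B^2/P$, they would place $\al$ in
$\fM(P)$.
\end{proof}

\section{Analysis of $F(\al)$}

We need an upper bound for $F$ which holds everywhere, and an approximation on
the major arcs. The first comes from a single Weyl differencing.

\begin{lemma}\label{lem:weyl}
We have $F(\al)\ll B^{m/2+\ve}Z(\al)^{m/4}$.
\end{lemma}

\begin{proof}
Put $\A=2\diag(\alpha_1\M_1+\alpha_2\M_2,-\alpha_1,-\alpha_1)$ and
$w_\h(\z)=w(\z+\h/B)w(\z)$. Detecting the parity condition by
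$\frac12\{1-e((u+v)/2)\}$ expresses $F$ as half the difference of two sums over
$\ZZ^m$, whose phases differ by a linear form. On squaring either sum and
applying Poisson summation, we find that
$$
|F(\al)|^2\leq\sum_{\h\in\ZZ^m}
\Big|\sum_{\z\in\ZZ^m}w_\h\Big(\frac{\z}{B}\Big)e(\z\cdot\A\h)\Big|
\leq B^m\sum_{\h,\y\in\ZZ^m}\big|\widehat{w_\h}\big(B(\y-\A\h)\big)\big|.
$$
Here $w_\h=0$ unless $|\h|\ll B$, and
$\widehat{w_\h}(\y)\ll_N(1+|\y|)^{-N}$ for every $N$, uniformly in $\h$. The
terms with $|\A\h-\y|>B^{\ve-1}$ therefore contribute $O(1)$ to the last sum.
Thus $|F(\al)|^2\ll B^m\mathcal N$, where $\mathcal N\geq1$ is the number of
$\h,\y\in\ZZ^m$ with
$$
|\h|\ll B,\qquad|\A\h-\y|\leq B^{\ve-1}.
$$

Given such $\h,\y$, let $\h',\y'$ consist of their first $n$ coordinates. For
$j\in J$ set
$$
(s_j,t_j)=\big(2\bb_j^T\M_2\h',\ D\bb_j^T\y'\big)\in\fo_j^2.
$$
By \eqref{eq:eigen} we have
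$$
s_j^\tau L_j^\tau(\al)-t_j^\tau
=D(\bb_j^\tau)^T\big(2(\alpha_1\M_1+\alpha_2\M_2)\h'-\y'\big)\ll B^{\ve-1},
$$
so that $\|(s_j,t_j)\|_{\al}\ll B^\ve$ in the norm attached to $L_j$. Likewise
$(-2h_{n+1},y_{n+1})$ and $(-2h_{n+2},y_{n+2})$ are $O(B^\ve)$ in the norm
attached to $L_0$. Together these pairs determine $\h$ and $\y$, by the last
remark of \S\ref{s:geometry}. Lemma~\ref{lem:count} now yields
$$
\mathcal N\ll B^{2m\ve}H_0^2\prod_{j\in J}H_j^{[K_j:\QQ]}
=B^{2m\ve}H_0^2H_1\cdots H_n.
$$
Finally, arrange the $m$ indices $0,1,0,2,3,\dots,n$ in a circle. Neighbours
$i,j$ are distinct, so $H_iH_j\leq Z$. Multiplying these $m$ inequalities gives
$H_0^2H_1\cdots H_n\leq Z^{m/2}$, and the lemma follows.
\end{proof}

For the major arcs we introduce
$$
G(d,\ba)=\frac1{(2d)^m}\sum_{\substack{\z\bmod 2d\\2\nmid u+v}}
e\Big(\frac{\ba\cdot\q(\z)}{d}\Big),\qquad
I(\ga)=\int_{\RR^m}w(\z)e\big(\ga\cdot\q(\z)\big)\dd\z.
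$$

\begin{lemma}\label{lem:major}
If $d\leq P\leq B^{1-\ve}$ and $|\ga|\leq P/d$, then
$$
F\Big(\frac{\ba}{d}+\frac{\ga}{B^2}\Big)=B^mG(d,\ba)I(\ga)+O(1).
$$
\end{lemma}

\begin{proof}
Let $g(\z)=w(\z)e(\ga\cdot\q(\z))$. By Poisson summation in each residue class
modulo $2d$, the left hand side equals
$$
\Big(\frac{B}{2d}\Big)^m\sum_{\y\in\ZZ^m}\widehat g\Big(\frac{B\y}{2d}\Big)
\sum_{\substack{\z\bmod 2d\\2\nmid u+v}}
e\Big(\frac{2\ba\cdot\q(\z)+\y\cdot\z}{2d}\Big).
$$
The main term comes from $\y=\mathbf0$. The derivatives of $g$ of order $N$ are
$O_N((P/d)^N)$, so integration by parts gives
$\widehat g(B\y/(2d))\ll_N(B^\ve|\y|)^{-N}$ for $\y\neq\mathbf0$. With $N$ large
enough, these $\y$ contribute $O(1)$.
\end{proof}

\section{Proof of Theorem \ref{th1}: the asymptotic formula}

Note that $\delta=m/4-2>0$ and $m-4=n-2$. Lemmas \ref{lem:mean}, \ref{lem:sup}
and \ref{lem:weyl} show that
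\begin{equation}\label{eq:minor}
\int_{\TT\setminus\fM(P)}|F|\dd\al
\ll B^{m/2+\ve}\Big(\frac{B^2}{P}\Big)^{\delta}\int_\TT Z^2\dd\al
\ll B^{n-2+\ve}P^{-\delta},
\end{equation}
for $1\leq P\leq B/2$. Next put
$$
c(P)=\sum_{d\leq P}\ \sideset{}{^*}\sum_{\ba\bmod d}G(d,\ba)
\int_{|\ga|\leq P/d}I(\ga)\dd\ga,
$$
and define $c^*(P)$ in the same way with $|G|$ and $|I|$ in place of $G$ and
$I$. Neither quantity depends on $B$. If also $P\leq B^{1-\ve}$, then
integrating Lemma~\ref{lem:major} gives
\begin{equation}\label{eq:major}
\int_{\fM(P)}F\dd\al=c(P)B^{n-2}+O(1),\qquad
\int_{\fM(P)}|F|\dd\al=c^*(P)B^{n-2}+O(1).
\end{equation}

Given any $P\geq1$, take $B=4P^2$ and apply the second formula to $P$ and to
$2P=B^{1/2}$. Subtracting, and using \eqref{eq:minor}, we deduce that
$$
c^*(2P)-c^*(P)\ll P^{-\delta+\ve}.
$$
A dyadic summation shows that the non-decreasing function $c^*(P)$ has a finite
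limit, from which it differs by $O(P^{-\delta+\ve})$. By monotone convergence,
this limit is
$$
\sum_{d=1}^\infty\ \sideset{}{^*}\sum_{\ba\bmod d}|G(d,\ba)|
\ \times\ \int_{\RR^2}|I(\ga)|\dd\ga.
$$
Neither factor is zero, since $G(1,\mathbf0)=\frac12$ and $I(\mathbf0)>0$. Hence
both
$$
\mathfrak S=\sum_{d=1}^\infty\ \sideset{}{^*}\sum_{\ba\bmod d}G(d,\ba)
\qquad\text{and}\qquad
\mathfrak I=\int_{\RR^2}I(\ga)\dd\ga
$$
converge absolutely, and $c(P)=\mathfrak S\mathfrak I+O(P^{-\delta+\ve})$.

Now let $B$ be large and choose $P=B^{1-\ve}$ in \eqref{eq:minor} and
\eqref{eq:major}. In view of \eqref{eq:circle}, we obtain
$$
S(B)=cB^{n-2}+O(B^{n-2-\delta+\ve}),\qquad c=\mathfrak S\mathfrak I.
$$

\section{Proof of Theorem \ref{th1}: conclusion}\label{s:conclusion}

It remains to factorise $c$ and to decide when it is positive. Let $N(p^k)$
count the solutions of $\q(\z)\equiv\mathbf0$ modulo $p^k$, where for $p=2$ we
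also require $u+v$, or equivalently $Q_1(\x)$, to be odd. The local densities
are
$$
\sigma_p=\lim_{k\to\infty}p^{-kn}N(p^k),\qquad
\sigma_\infty=\lim_{\eta\to0}\frac1{(2\eta)^2}
\int_{|\q(\z)|\leq\eta}W(\x)\dd\z.
$$

The function $I(-\ga)$ is the Fourier transform of the image of the measure
$w(\z)\dd\z$ under $\q$. Since $I$ is integrable, Fourier inversion shows that
this image has a continuous density, whose value at the origin is
$\mathfrak I$. Thus $\sigma_\infty$ exists and equals $\mathfrak I$.

Next, $2G(d,\ba)$ is the mean of $e(\ba\cdot\q(\z)/d)$ over those $\z$ modulo
$2d$ with $u+v$ odd. The Chinese remainder theorem therefore shows that
$A(d)=2\sum_{\ba}^*G(d,\ba)$ is multiplicative. For $k\geq1$, orthogonality
gives
$$
\sum_{j=0}^kA(p^j)=2\sum_{\ba\bmod p^k}G(p^k,\ba)=
\begin{cases}
p^{-kn}N(p^k),&\text{if $p>2$,}\\
2^{1-kn}N(2^k),&\text{if $p=2$.}
\end{cases}
$$
Hence each $\sigma_p$ exists, and
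$\mathfrak S=\frac12\sum_dA(d)=\prod_p\sigma_p$ with absolute convergence. In
particular $c>0$ as soon as every local density is positive.

Assume (i), and let $\x$ range over a small ball about the point it provides, on
which $W\gg1$ and $Q_1\gg1$. For small $\eta$, the annulus
$|u^2+v^2-Q_1(\x)|\leq\eta$ has area $2\pi\eta$. Since $\nabla Q_2$ is non-zero
at the centre of the ball, the part of the ball where $|Q_2(\x)|\leq\eta$ has
measure $\gg\eta$. Therefore $\sigma_\infty>0$.

Assume (ii) and (iii). We claim that for every $p$ there is a solution
$\z\in\ZZ_p^m$ with $\x\neq\mathbf0$. For $p=2$ we take the solution in (iii).
For odd $p$ we rescale the solution in (ii), unless it has $\x=\mathbf0$. In
that case $u^2+v^2$ is isotropic over $\QQ_p$, and so represents every element
of $\QQ_p$. Every quadratic form in at least five variables has a non-trivial
zero over $\QQ_p$ \cite[Ch.~IV, Theorem~6]{serre}. We may thus choose
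$\x\neq\mathbf0$ with $Q_2(\x)=0$, solve $u^2+v^2=Q_1(\x)$, and clear
denominators. This proves the claim.

At such a solution the gradients
$$
\nabla q_1=2(\M_1\x,-u,-v),\qquad\nabla q_2=2(\M_2\x,0,0)
$$
are linearly independent. If $(u,v)\neq(0,0)$ this is because
$\M_2\x\neq\mathbf0$, and otherwise it is because $\x$ lies on the non-singular
variety $V$. By the $p$-adic implicit function theorem, some $n$ of the
coordinates may be varied freely in a small ball, the other two being adjusted
to give a solution congruent to $\z$ modulo $p$. Thus $N(p^k)\gg_pp^{kn}$ and
$\sigma_p>0$. It follows that (i)--(iii) imply $c>0$.

Conversely, if $c>0$ then $S(B)>0$ for some $B$. There is then an integer
solution $\z$ with $Q_1(\x)$ odd and $W(\x/B)>0$. This solution satisfies (ii)
and (iii), and $\z/B$ satisfies (i). The proof of Theorem~\ref{th1} is complete.

\begin{thebibliography}{99}

\bibitem{arala}
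N. Arala, The analytic Hasse principle for certain singular intersections of
quadrics in $\PP^9$. arXiv:2310.15969.

\bibitem{BG}
V. Bentkus and F. G\"otze, On the lattice point problem for ellipsoids.
{\em Acta Arith.} {\bf 80} (1997), 101--125.

\bibitem{birch}
B.J. Birch, Forms in many variables.
{\em Proc. Roy. Soc. London Ser. A} {\bf 265} (1962), 245--263.

\bibitem{BM}
T.D. Browning and R. Munshi, Rational points on singular intersections of
quadrics. {\em Compositio Math.} {\bf 149} (2013), 1457--1494.

\bibitem{CT}
J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer, Intersections of
two quadrics and Ch\^atelet surfaces, I, II. {\em J. reine angew. Math.}
{\bf 373} (1987), 37--107; {\bf 374} (1987), 72--168.

\bibitem{cook}
R.J. Cook, Simultaneous quadratic equations.
{\em J. London Math. Soc.} (2) {\bf 4} (1971), 319--326.

\bibitem{KY}
W. Kim and K. Yeon, On systems of quadratic forms in many variables.
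arXiv:2611.40098.

\bibitem{LRV}
J. Li, S.L. Rydin Myerson and P. Vishe, A two-dimensional delta symbol method
and its application to pairs of quadratic forms. arXiv:2411.11355.

\bibitem{muller}
W. M\"uller, Systems of quadratic Diophantine inequalities.
{\em J. Th\'eor. Nombres Bordeaux} {\bf 17} (2005), 217--236.

\bibitem{munshi}
R. Munshi, Pairs of quadrics in 11 variables.
{\em Compositio Math.} {\bf 151} (2015), 1189--1214.

\bibitem{reid}
M. Reid, {\em The complete intersection of two or more quadrics}.
Ph.D. thesis, Cambridge, 1972.

\bibitem{RM}
S.L. Rydin Myerson, Quadratic forms and systems of forms in many variables.
{\em Invent. Math.} {\bf 213} (2018), 205--235.

\bibitem{serre}
J.-P. Serre, {\em A course in arithmetic}. Springer, 1973.

\bibitem{siegel}
C.L. Siegel, Generalization of Waring's problem to algebraic number fields.
{\em Amer. J. Math.} {\bf 66} (1944), 122--136.

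\end{thebibliography}

\end{document}
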